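\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\stmt}[2]{\bigskip\noindent\textbf{#1} \emph{#2}\bigskip}
\newcommand{\pf}{\noindent\textbf{Proof.} }
\newcommand{\done}{\hfill$\blacksquare$\bigskip}

\title{Negatively curved hypersurfaces in solvable Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the codimension one coarse embeddings of negatively curved manifolds into a class of solvable Lie groups that contains a model for every metabelian polycyclic group of exponential growth. When the group has dimension at least four, every such embedding is close to a coset of a subgroup. In dimension three, every coarsely embedded hyperbolic plane is quasivertical. This settles the coarse, all-dimensional form of a problem of Farb and Mosher about Sol.
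\end{abstract}

Let $N_1$, $N_2$ and $A$ be nontrivial simply connected nilpotent Lie groups, and let $A$ act by automorphisms on $N_1$ and on $N_2$. Call
$$G=(N_1\times N_2)\rtimes A$$
\emph{Sol-like} if it is unimodular and some one-parameter subgroup $\gamma(t)$ of $A$ expands $N_1$ and contracts $N_2$.

A map $f:Y\to G$ is a \emph{coarse embedding} if
$$\omega(d(p,q))\le d(f(p),f(q))\le L\,d(p,q)+L$$
for some $L\geq 1$ and some function $\omega$ tending to infinity. Our main result is

\stmt{Theorem A.}{Let $G$ be Sol-like of dimension $n+1\ge4$. Let $Y$ be a simply connected complete $n$-manifold of pinched negative curvature, and let $f:Y\to G$ be a coarse embedding. Then $\dim A=1$ and, after possibly exchanging the two factors, $\dim N_2=1$ and $f(Y)$ is at finite Hausdorff distance from a left coset of $N_1\rtimes A$. In particular $f$ is a quasi-isometric embedding, and $Y$ is quasi-isometric to $N_1\rtimes A$.}

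\noindent When $\dim A=1$, the group $N_1\rtimes A$ has a negatively curved metric \cite{He}. So the embeddings allowed by Theorem A do occur.

\head{The problem of Farb and Mosher.} The only Sol-like group of dimension three is Sol, and there the conclusion of Theorem A is false. Farb and Mosher found quasi-isometrically embedded hyperbolic planes in Sol that are assembled from pieces of several cosets \cite[Section 5]{FM}. They asked whether all such planes are uniformly \emph{quasivertical}: is each point near a vertical line $t\mapsto g\gamma(t)$ that stays near the plane? They conjectured that no such plane lies in a half-space. Both statements hold with no assumption on distortion.

\stmt{Theorem B.}{No coarse embedding $f:\Hy^2\to\mathrm{Sol}$ has image bounded above or below in height. There is a constant $D=D(L,\omega)$ such that every point of $f(\Hy^2)$ is within $D$ of a vertical line contained in the $D$-neighborhood of $f(\Hy^2)$.}

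\head{Polycyclic groups.} Theorem A decides which metabelian polycyclic groups contain a real hyperbolic hypersurface.

\stmt{Corollary C.}{Let $\Gamma$ be a metabelian polycyclic group of Hirsch length $n+1\ge3$. Then $\Hy^n$ coarsely embeds in $\Gamma$ if and only if $\Gamma$ is virtually $\Z^n\rtimes_M\Z$, where $M$ has no eigenvalue of modulus one and either $n=2$, or $n=3$ and $M$ has a nonreal eigenvalue.}

\head{Comparison with earlier work.} Quasi-isometries of solvable Lie groups were described by Eskin, Fisher and Whyte \cite{EFW} and by Peng \cite{Pe}. Their heights were controlled for all polycyclic models in \cite{OAI}. Those theorems concern coarsely surjective maps and do not apply to hypersurfaces.

Bounds on hyperbolic rank coming from an ambient product \cite{BS} do not give Theorem A either. For example, a horosphere in $\Hy^3\times\Hy^3$ is a Sol-like group of dimension five. The product contains a quasi-isometric copy of $\Hy^5$ \cite{BF}, while by Theorem A the horosphere contains no coarse copy of $\Hy^4$.

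\head{The method.} A hypersurface divides $G$ into two sides. Since it is nonamenable, it fills an exponentially small part of every F\o lner box, so most vertical lines in a box stay on one side. Since it is hyperbolic, it cannot contain two parallel walls. Together these facts force a typical horizontal slice of $G$ to change sides at most once.

Separation is taken from \cite{FS,KK}. Counting vertical lines in boxes and comparing them through quadrilaterals are ideas of \cite{EFW}. The nested choice in Lemma 2.2(a) is of the kind used to construct badly approximable numbers; compare \cite{BV}.

\head{What is not proved.} We do not treat nonunimodular groups, or groups whose expanded and contracted subgroups fail to commute. Corollary C may hold for all polycyclic groups, but our proof does not show this.

\head{Notation.} The letter $C$ denotes constants that may change from line to line. We write $|E|$ for Haar measure, and all balls are closed.

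\head{Outline.} Section 1 defines the two sides and shows that the hypersurface is thin. Section 2 describes horizontal slices. Section 3 proves Theorems A and B, and Section 4 proves Corollary C. In Sections 1 and 2 we allow every $n\ge2$.

\section{The two sides of a hypersurface}

\subsection{Coordinates}

Multiplication in $G$ is
$$(x,y,\alpha)(x',y',\alpha')=(x\,\alpha(x'),\,y\,\alpha(y'),\,\alpha\alpha').$$
Haar measure is $dx\,dy\,d\alpha$, and $A$ preserves $dx\,dy$. Give $G$ a left-invariant Riemannian metric in which the three factors are orthogonal. We abbreviate $(x,y,\gamma(t))$ to $(x,y,t)$, and we call a set $\{(x,y)\}\times[t_0,t_1]$ a \emph{vertical segment}. Vertical segments are uniform quasigeodesics, because the logarithm of the Jacobian on $N_1$ is a homomorphism that is nonzero on $\gamma$.

A derivation whose eigenvalues have real part greater than one admits a homogeneous distance \cite{LN}. So there are proper left-invariant metrics $d_1,d_2$ inducing the topologies of $N_1,N_2$, and a number $\lambda>1$, such that $\gamma(t)$ multiplies $d_1$ by $\lambda^t$ and $d_2$ by $\lambda^{-t}$. Balls are path connected, since they can be contracted by $\gamma$. A ball of radius $r$ has measure proportional to $r^Q$, with the same $Q$ in both factors. Let $B_1(i)$ and $B_2(i)$ be the balls of radius $\lambda^i$ about the identity.

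Choose $c_0>0$ so that every subset of either unit ball with at least half of its measure has diameter greater than $c_0$. After reparametrizing $\gamma$, we may assume that
$$\lambda\ge\max(4,\,5/c_0).$$
We use two estimates.
\begin{enumerate}
\item[(G1)] A point within distance $r$ of $(x,y,t)$ has the form $(x',y',\gamma(t)\alpha)$, where $d(1,\alpha)\le r$, $d_1(x,x')\le\lambda^{t+Cr+C}$ and $d_2(y,y')\le\lambda^{-t+Cr+C}$.
\item[(G2)] If $r\ge0$, $d_1(x,x')\le\lambda^{t+r}$ and $d_2(y,y')\le\lambda^{-t+r}$, then $(x,y,t)$ and $(x',y',t)$ are within distance $Cr+C$.
\end{enumerate}
For the first, cut a path into unit steps. For the second, go up by $r$ to change $x$, and go down by $r$ to change $y$.

Everything below is symmetric under exchanging $N_1$ with $N_2$ and $t$ with $-t$.

\subsection{Separation}

Fix a coarse embedding $f:Y\to G$, where $Y$ is as in Theorem A and $\dim G=\dim Y+1$. Both spaces are uniformly contractible manifolds of bounded geometry, so the coarse Jordan separation theorem applies \cite[Section 7]{KK}. It says that the complement of a sufficiently large neighborhood $\Sigma$ of $f(Y)$ has exactly two components containing arbitrarily large balls. Moreover, for every $r$, each point of $\Sigma$ is within a uniform distance of a ball of radius $r$ in each of the two components.

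Let $s=1$ on one of these components and $s=-1$ on the rest of $G$. Let $\Sigma_r$ be the closed $r$-neighborhood of $\Sigma$. Then:
\begin{enumerate}
\item[(S1)] If $s(p)\neq s(q)$, then every path from $p$ to $q$ meets $\Sigma$.
\item[(S2)] For each $r$ there is $r'$ such that every point of $\Sigma$ is within $r'$ of an $r$-ball on which $s=1$ and of an $r$-ball on which $s=-1$.
\end{enumerate}

\subsection{Thinness}

\stmt{Lemma 1.3(a).}{There is $c>0$, and for every $r$ there is $C$, with the following property. Let $\rho\ge0$, and let $B_1\subseteq N_1$ and $B_2\subseteq N_2$ be balls of radii at least $\lambda^{t+\rho}$ and $\lambda^{-t+\rho}$. Then $(x,y,t)\in\Sigma_r$ for a proportion at most $Ce^{-c\rho}$ of the pairs $(x,y)\in B_1\times B_2$. The same constants work for every left translate of $\Sigma$.}

\pf Let $Y_0$ be a maximal $1$-separated subset of $Y$, and put $P=B_1\times B_2\times\{t\}$. Choose $r_1$ so that every point of $\Sigma_r$ is within $r_1$ of $f(Y_0)$. Let $Z$ consist of the points of $Y_0$ whose images are within $r_1$ of $P$. An $r_1$-ball meets $P$ in a set of bounded $dx\,dy$-measure, so $P\cap\Sigma_r$ has measure at most $C\,\#Z$.

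The manifold $Y$ satisfies a linear isoperimetric inequality. Hence there is $c_1>0$ such that at least $C^{-1}e^{c_1u}\#Z$ points of $Y_0$ lie within distance $u$ of $Z$. Take $u$ to be a sufficiently small fixed multiple of $\rho$, independent of $r$.

By (G1), the unit balls about the images of these points lie in a set
$$B_1'\times B_2'\times\gamma(t)B_A.$$
Here $B_1',B_2'$ have radii at most $C$ times those of $B_1,B_2$, and $B_A\subseteq A$ is a ball of radius $C\rho+C$. These unit balls overlap boundedly, because $f$ is a coarse embedding. Since $A$ has polynomial growth,
$$e^{c_1u}\#Z\le C(1+\rho)^C|B_1||B_2|.$$
This proves the estimate. Left translation changes none of the constants. \done

\section{Horizontal slices}

Call $N_2$ \emph{broad} if $\dim N_2\ge2$, or if $\dim N_1=\dim N_2=1$ and $\dim A\ge2$. Define this for $N_1$ in the same way. If $\dim G\ge4$, at least one factor is broad.

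A function $\sigma:N_2\to\{\pm1\}$ is \emph{simple} if it is constant, or if $N_2=\R$ is not broad and $\sigma$ changes sign exactly once. The goal of this section is

\stmt{Proposition 2.}{For every $\delta>0$ there are $C,c'>0$ with the following property. Let $j,T$ be integers with $\rho=j+T\ge0$. Let $B_2\subseteq N_2$ be a ball of radius $\lambda^j$, and let $B_1\subseteq N_1$ be a ball of radius at least $\lambda^{T+\rho/2}$. Then for every $x\in B_1$ outside a proportion $Ce^{-c'\rho}$, the function $s(x,\cdot,T)$ agrees with a simple function on all but a proportion $\delta$ of $B_2$.}

\subsection{Averages}

On either factor, let $\mu_j$ be normalized Haar measure on the ball of radius $\lambda^j$ about the identity. Put
$$\nu_j=\mu_j*\mu_{j-1}*\mu_{j-2}*\cdots .$$
This probability measure is supported in the ball of radius $2\lambda^j$, and its density is at most $C\lambda^{-Qj}$. Thus Lemma 1.3(a) also bounds probabilities computed with translates of the measures $\nu_j$.

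Define
$$U_j(x,y,t)=\int s(x,yv,t)\,d\nu_j(v).$$
This is continuous in $y$, and $U_j(x,y,t)=\int U_{j-1}(x,yv,t)\,d\mu_j(v)$. Since balls are connected,
\begin{equation}\label{mv}
U_j(x,y,t)=U_{j-1}(x,y^*,t)\quad\text{for some }y^*\text{ with }d_2(y,y^*)\le\lambda^j.
\end{equation}
Fix $0<\theta<1$. We say that $y$ is \emph{mixed} for $(x,k,T)$ if $|U_k(x,y,T)|\le1-\theta$.

In the next two lemmas, $k,T$ are integers with $\rho=k+T\ge0$. The ball $B_1\subseteq N_1$ has radius at least $\lambda^{T+\rho/2}$, and the ball $W\subseteq N_2$ has radius $\Lambda\lambda^k$, where $\Lambda\ge1$. A statement holds for \emph{typical} $x$ if it holds outside a proportion $Ce^{-c'\rho}$ of $B_1$. Here $C$ and $c'$ may depend on the fixed parameters, but not on $k$, $T$ or the two balls.

\subsection{A mixed point produces a wall}

The next lemma finds entire vertical segments near $\Sigma$. Since $f$ may be arbitrarily distorted, it is essential that $M$ does not depend on their length.

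\stmt{Lemma 2.2(a).}{There are $h,M\in\mathbb{N}$, depending on $\theta$ but not on the choices that follow, with this property. Fix $\Lambda$, $K\in\mathbb{N}$ and a central element $w\in G$, and put $t_0=h-k$ and $t_1=t_0+K$. For typical $x$, and any $y,y'\in W$ mixed for $(x,k,T)$, there are $g,g'\in N_2$ and $x',x''\in N_1$ such that
$$d_2(g,y)\le2\lambda^k,\quad d_2(g',y')\le2\lambda^k,\quad \lambda^{t_1}\le d_1(x',x'')\le6\lambda^{t_1+1},$$
and such that the four vertical segments $\{x',x''\}\times\{g,g'\}\times[t_0,t_1]$, and their translates by $w$, lie in $\Sigma_M$.}

\pf We may assume that $\rho$ is large, since small values are absorbed by $C$. Put $\varepsilon=\theta/10$ and $\beta=c/5$, where $c$ comes from Lemma 1.3(a). Let $r_0$ be the length of a vertical segment of height one. For a function $E$ on $N_1$, write
$$E^{[t]}(z)=\int E(zu)\,d\nu_t(u).$$
All levels and scales in this proof are integers.

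\head{Step 1: the error functions.} Suppose that $y,y'$ are mixed for $(x,k,T)$. By (\ref{mv}), there are points $y_k=y,y_{k-1},\dots,y_{k-K}$ such that $y_j$ is mixed for $(x,j,T)$ and $d_2(y_j,y_{j-1})\le\lambda^j$. Choose $y_j'$ in the same way, and let $g=y_{k-K}$ and $g'=y'_{k-K}$.

For $k-K\le j\le k$ and $h-j\le\tau\le T$, define
$$E_{j,\tau}(z)=\sum_{\bar y}\sum_{\bar w}\nu_j\{v:(z,\bar yv,\tau)\bar w\in\Sigma_{r_0}\},$$
where $\bar y$ runs over $y_j,y_j'$ and $\bar w$ runs over $1,w$. Put $m=j+\tau$, so that $m\ge h$. As $w$ is central, right translation by $w$ is a left translation. Lemma 1.3(a) therefore gives
\begin{equation}\label{new}
E_{j,\tau}^{[\tau+m]}(z)\le C_0e^{-cm}\quad\text{for every }z\in N_1,
\end{equation}
with $C_0$ independent of $h,\Lambda,K$ and $w$.

Call the pair $(j,\tau)$ \emph{active} at time $t$ if $h-j\le t\le\tau+m$. Set
$$\Phi_t(z)=\sum_{(j,\tau)\text{ active at }t}e^{\beta(t+j-h)}E_{j,\tau}^{[t]}(z).$$

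\head{Step 2: the potential contracts.} A pair that is active at $t-1$ is either active at $t$ or satisfies $\tau+m=t-1$. For each $m\ge h$ there is at most one pair of the second kind, and its weight is at most $e^{2\beta m}$. By (\ref{new}),
$$\int\Phi_{t-1}(zu)\,d\mu_t(u)\le e^{-\beta}\Phi_t(z)+C_0\sum_{m\ge h}e^{-3cm/5}.$$
Choose $h$ so that the last term is at most $\varepsilon(1-e^{-\beta})$. Then, for every $\varepsilon'\ge\varepsilon$,
\begin{equation}\label{step}
\Phi_t(z)\le\varepsilon'\quad\Longrightarrow\quad\int\Phi_{t-1}(zu)\,d\mu_t(u)\le\varepsilon'.
\end{equation}

\head{Step 3: the potential starts small.} Choose $r\geq r_0+d(1,w)$ so large that $(z,v,T)\bar w$ is within $r$ of $(x,v,T)$ whenever $d_1(z,x)\le2\lambda^T$. Let $W'$ be the ball concentric with $W$ of radius $(\Lambda+4)\lambda^k$. Let $F_\tau(z)$ be the proportion of $v\in W'$ with $(z,v,\tau)\in\Sigma_r$. These functions do not depend on $x,y,y'$, and $E_{j,\tau}\le CF_\tau$.

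If $(j,\tau)$ is active at $T$, then $k+\tau\ge m\ge(\rho-K)/2$. Consider
$$F=F_T+\sum_{\tau\le T,\ k+\tau\ge(\rho-K)/2}F_\tau^{[T]}.$$
By Lemma 1.3(a), the mean of $F$ over $B_1$ is at most $C\rho e^{-c\rho/2}$. So $F(x)\le e^{-c\rho/4}$ for typical $x$. The weights in $\Phi_T$ are at most $e^{c\rho/5}$. For such $x$ and large $\rho$, it follows that $\Phi_T(x)\le\varepsilon$, and that
\begin{equation}\label{top}
\nu_j\{v:(x,\bar yv,T)\in\Sigma_r\}\le\varepsilon\quad\text{for all }j\text{ and }\bar y\in\{y_j,y_j'\}.
\end{equation}

\head{Step 4: descent.} Starting from $x_T=x$, use (\ref{step}) to choose points $x_t$ with $d_1(x_t,x_{t-1})\le\lambda^t$ and $\Phi_t(x_t)\le\varepsilon$, down to $t=t_1+1$. At the next step, at least half of the possible moves give $\Phi_{t_1}\le2\varepsilon$. Choose two of the resulting points at distance at least $c_0\lambda^{t_1+1}$. Continue from each of them down to $t_0$, keeping $\Phi_t(x_t)\le2\varepsilon$.

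Call the two final points $x'$ and $x''$. On each branch, the remaining moves have total length at most $2\lambda^{t_1}$. Since $c_0\lambda\ge5$, the distance $d_1(x',x'')$ is in the required range.

Consider the branch ending at $x'$; the other is identical. Let $t_0\le t\le t_1$ and $j=h-t$. Every pair $(j,\tau)$ is active at $t$ with weight one. Hence some $z\in x_t\cdot\mathrm{supp}(\nu_t)$ satisfies
$$\sum_{\tau=t}^TE_{j,\tau}(z)\le2\varepsilon.$$
Note that $d_1(z,x)\le2\lambda^T$. By (S1) and (\ref{top}),
$$s\big((z,\bar yv,t)\bar w\big)=s\big((z,\bar yv,T)\bar w\big)=s(x,\bar yv,T)$$
outside a set of $v$ of $\nu_j$-measure $3\varepsilon$. The $\nu_j$-average of the left side therefore has absolute value at most $1-\theta+6\varepsilon<1$. So the left side takes both signs on the support of $\nu_j$.

Now $d_1(z,x')\le4\lambda^t$. Also, $y_jv$ and $y_j'v$ are within $4\lambda^{h-t}$ of $g$ and $g'$ respectively. By (G2) and (S1), the points $(x',g,t)\bar w$ and $(x',g',t)\bar w$ are within $Ch+C$ of $\Sigma$. This constant does not depend on $\Lambda$, $K$ or $w$. \done

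\subsection{There is at most one wall}

\stmt{Lemma 2.3(a).}{For typical $x$, the points of $W$ that are mixed for $(x,k,T)$ form a set of diameter at most $5\lambda^k$. If $\dim N_1=\dim N_2=1$ and $\dim A\ge2$, this set is empty.}

\pf A vertical segment in $\Sigma_M$ can be lifted to $Y$, by choosing for each integer level a point whose image is nearby. Consecutive lifts are boundedly far apart, by the lower bound on $f$. Lifts of distant levels are linearly far apart, by the upper bound. The lift is therefore a quasigeodesic whose constants depend on $M$, but not on its length.

Suppose that $y,y'\in W$ are mixed and $d_2(y,y')>5\lambda^k$. Apply Lemma 2.2(a) with $w=1$. Then
$$\lambda^k\le d_2(g,g')\le(2\Lambda+4)\lambda^k.$$
By (G2), two of the four segments with the same $x$-coordinate have lower endpoints within a distance independent of $K$. Two segments with the same $y$-coordinate have upper endpoints within such a distance.

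The four lifts thus form a quadrilateral in $Y$, up to gaps of size independent of $K$. Since $Y$ is hyperbolic, the midpoint of one lift is within a distance independent of $K$ from the union of the other three. The same then holds for the segments in $G$.

But $d_1(x',x'')\ge\lambda^{t_1}$ and $d_2(g,g')\ge\lambda^{-t_0}$. So (G1) shows that this distance is at least $K/C-C$. Fixing $K$ sufficiently large in terms of $\Lambda$ and $\theta$ gives a contradiction.

Now suppose that $\dim N_1=\dim N_2=1$ and $\dim A\ge2$. By unimodularity, the kernel of the action of $A$ on $N_1\times N_2$ has codimension one. It is normal in the nilpotent group $A$, so it contains a one-parameter subgroup that is central in $G$. Choose $w$ in this subgroup at a large distance $D$ from $\gamma(\R)$.

If there is a mixed point, Lemma 2.2(a) with $y=y'$ gives a vertical segment $\ell$ such that $\ell$ and $\ell w$ lie in $\Sigma_M$. These segments are at distance at least $D$ from one another, while their corresponding endpoints are at distance $d(1,w)$. If $K$ is large in terms of $w$, hyperbolicity puts the midpoint of one lift within a distance of the other lift that depends on $M$ but not on $w$. Choosing first $D$ and then $K$ large gives a contradiction. \done

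\subsection{Proof of Proposition 2}

Suppose for the moment that $\dim N_2\ge2$. The unit sphere then lies in a compact path connected subset of $N_2\setminus\{1\}$. By dilating, we find $\kappa\ge2$ such that, for $r<R/\kappa$, any two points of $B(z,R)\setminus B(z,r)$ are joined by a path in $B(z,\kappa R)\setminus B(z,r)$. If $\dim N_2=1$, put $\kappa=2$.

Put $\theta=2^{-Q-1}\min(\delta,1)$ and $k=j-m$, where $m$ is a large constant depending on $\delta$. Apply Lemma 2.3(a) to the ball $W=6\kappa B_2$, and let $x$ be typical.

If $2B_2$ contains a mixed point, let $V$ be the ball of radius $5\lambda^k$ about it. Then $V$ contains all the mixed points in $W$. Otherwise let $V$ be empty. On $2B_2\setminus V$, the continuous function $U_k(x,\cdot,T)$ has absolute value greater than $1-\theta$.

Its sign there is the restriction of a simple function $\sigma$:
\begin{itemize}
\item If $V$ is empty, this follows from the connectedness of $2B_2$.
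\item If $\dim N_2\ge2$, it follows from the choice of $\kappa$.
\item If $\dim N_2=1$ and $V$ is not empty, then $N_2$ is not broad, by Lemma 2.3(a). The set $2B_2\setminus V$ consists of at most two intervals, and we place the jump of $\sigma$, if there is one, at the center of $V$.
\end{itemize}

For $y\in2B_2\setminus V$ we have $\nu_k\{v:s(x,yv,T)\ne\sigma(y)\}\le\theta$. If $z\in B_2\setminus3V$ and $v\in\mathrm{supp}(\nu_k)$, then $zv^{-1}\in2B_2\setminus V$ and $\sigma(zv^{-1})=\sigma(z)$. Integrating over $y$ and using the right invariance of Haar measure, we get
$$|\{z\in B_2:s(x,z,T)\ne\sigma(z)\}|\le\theta|2B_2|+|3V|.$$
This is at most $\delta|B_2|$ once $m$ is large. \done

\section{The shape of the hypersurface}

\subsection{A side spreads}

\stmt{Lemma 3.1(a).}{The following holds for every sufficiently large integer $\rho$. Suppose that $s=1$ on $B_1(\rho)\times B_2(\rho)\times\{0\}$, and for $j\ge\rho$ put $T_j=-\lfloor(j-\rho)/2\rfloor$. Then there is a set $X\subseteq B_1(\rho)$ of positive measure such that:
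\begin{enumerate}
\item[(i)] For every $x\in X$ and $j\ge\rho$, some ball of radius $\lambda^j$ inside $B_2(j+1)$ has $s(x,\cdot,T_j)=1$ on at least nine tenths of its measure.
\item[(ii)] If $N_2$ is broad, the proportion of $X\times B_2(j)$ on which $s(\cdot,\cdot,T_j)=-1$ tends to zero as $j\to\infty$.
\end{enumerate}
The same holds for $-s$ and for left translates of $s$, with the same $\rho$.}

\pf Both $j+T_j$ and $\rho-T_j$ are $(j+\rho)/2+O(1)$. Apply Proposition 2 to $B_1(\rho)$ and $B_2(j+2)$ at level $T_j$. Use Lemma 1.3(a), (S1) and Markov's inequality to compare the levels $T_j$ and $T_{j+1}$. We obtain $c''>0$ such that the following holds for $x$ outside a proportion $Ce^{-c''(j+\rho)}$ of $B_1(\rho)$. There is a simple function $\sigma$ for which
$$s(x,y,T_j)=s(x,y,T_{j+1})=\sigma(y)$$
for all $y\in B_2(j+2)$ outside a set of measure $|B_2(j)|/100$.

For large $\rho$, the exceptional proportions sum over $j\ge\rho$ to less than $1/2$. Let $X$ be the set of points that are never exceptional.

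We prove (i) by induction, starting from $B_2(\rho)$. If (i) holds for $j$, then $\sigma=1$ somewhere on $B_2(j+1)$. If $\sigma$ is constant, take $B_2(j+1)$ as the next ball. Otherwise $\sigma=1$ on a half-line meeting $B_2(j+1)$. Since $\lambda\ge4$, this half-line contains a ball of radius $\lambda^{j+1}$ inside $B_2(j+2)$, and we take that ball.

If $N_2$ is broad, the ball chosen at stage $j$ is always $B_2(j)$. Given a small $\delta>0$, apply Proposition 2 to $B_2(j)$ with this $\delta$. The exceptional proportion of $x$ tends to zero as $j\to\infty$. For all other $x\in X$, the simple function is the constant $1$, by (i). This proves (ii). \done

\subsection{Proof of Theorem A}

We may assume that $N_1$ is broad. We use Lemma 3.1(a) with the factors exchanged, and we fix a value of $\rho$ for which it holds.

\stmt{Lemma 3.2(a).}{There is a constant $c_2$ with the following property. For every $p=(x_p,y_p,\alpha_p)\in\Sigma$ there are sets of positive measure
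$$J_p^+,J_p^-\subseteq y_p\,\alpha_p(B_2(c_2))$$
such that $s(x,y,\lfloor i/2\rfloor)=\pm1$ on a proportion of $B_1(i)\times J_p^\pm$ that tends to one as $i\to\infty$.}

\pf By (S2) and (G2), there is $q=(x_q,y_q,\alpha)$, at a uniformly bounded distance from $p$, such that $s=1$ on $q\cdot(B_1(\rho)\times B_2(\rho)\times\{0\})$. Lemma 3.1(a)(ii) gives a set $X\subseteq B_2(\rho)$ of positive measure such that $s=1$ on all but a vanishing proportion of the points
$$\big(x_q\alpha(u),\ y_q\alpha(v),\ \alpha\gamma(\lfloor(i-\rho)/2\rfloor)\big),\qquad u\in B_1(i),\ v\in X.$$
Put $J_p^+=y_q\alpha(X)$. It lies in the required set, because $p^{-1}q$ is uniformly bounded.

For a suitable constant $a$ depending on $q$, and all large $i$, the set $x_q\alpha(B_1(i+a))$ contains $B_1(i)$ and has comparable measure. So $s(x,y,\alpha\gamma(t_i))=1$ on all but a vanishing proportion of $B_1(i)\times J_p^+$, where $t_i=i/2+O(1)$.

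It remains to move the last coordinate from $\alpha\gamma(t_i)$ to $\gamma(\lfloor i/2\rfloor)$. Fix a smooth path from $\alpha$ to $1$ in $A$. Since $A$ is nilpotent, its right translate by $\gamma(t_i)$ has length at most polynomial in $i$. We can therefore make the move in polynomially many steps of length at most one. The intermediate points have the form $\alpha'\gamma(t)$, with $\alpha'$ in a fixed compact set and $t=i/2+O(1)$.

At each such point, apply Lemma 1.3(a) to the left translate $\alpha'^{-1}\Sigma$. It shows that $(x,y,\alpha'\gamma(t))\in\Sigma_1$ for a proportion at most $Ce^{-ci/2}$ of $B_1(i)\times J_p^+$. Here $C$ may depend on $p$. By (S1), the proportion on which the sign changes at some step tends to zero.

The construction of $J_p^-$ is the same. \done

Let $p,q\in\Sigma$. Choose a ball $B_2=B_2(j)$ containing the four sets $J_p^\pm,J_q^\pm$, and choose $\delta$ so that each of them has measure greater than $3\delta|B_2|$. Apply Proposition 2 to $B_1(i)$ and $B_2$ at level $T=\lfloor i/2\rfloor$.

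For large $i$, there is an $x$ that is not exceptional, and for which $s(x,\cdot,T)$ has the sign given by Lemma 3.2(a) on two thirds of each of the four sets. The resulting simple function $\sigma$ takes the value $1$ somewhere on each of $J_p^+$ and $J_q^+$. It takes the value $-1$ somewhere on each of $J_p^-$ and $J_q^-$.

Thus $\sigma$ is not constant, and so $N_2=\R$. Its jump lies in both of the compact intervals
$$I_p=y_p\,\alpha_p(B_2(c_2))\qquad\text{and}\qquad I_q=y_q\,\alpha_q(B_2(c_2)).$$
The intervals $I_p$, for $p\in\Sigma$, therefore meet in pairs, and so they have a common point $g$. Translate so that $g=0$. Then $\Sigma$ lies in the region
$$\Omega=\{(x,y,\alpha):\alpha^{-1}(y)\in B_2(c_2)\},$$
which is at finite Hausdorff distance from $H=N_1\rtimes A$.

The complement of $\Omega$ has two components, and $s$ is constant on each by (S1). Every point of $\Omega$ is within a bounded distance of both components. So (S2) forces the two constants to be different. By (S1) again, every point of $H$ is within a bounded distance of $\Sigma$.

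We have shown that $f(Y)$ and $H$ are at finite Hausdorff distance. The projection $G\to H$ is a Lipschitz retraction, so $H$ is undistorted. Hence $f$ is close to a coarse equivalence $Y\to H$. Both spaces are geodesic, so this is a quasi-isometry.

Finally, $A$ is a Lipschitz retract of the hyperbolic space $H$, so $A$ is hyperbolic. A nontrivial simply connected nilpotent Lie group is hyperbolic only if it is $\R$. \done

\subsection{Proof of Theorem B}

Here $A=\gamma(\R)$, and the height of a point is its coordinate $t$. Suppose that $f(\Hy^2)$ is bounded below in height. Then $s$ is constant on a lower half-space, and after changing signs we may take this constant to be $-1$. By (S2), a left translate of $s$ satisfies the hypothesis of Lemma 3.1(a). Part (i) then gives points with $s=1$ at heights tending to $-\infty$, which is a contradiction. By symmetry, the image is not bounded above either.

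It follows that there is $R=R(L,\omega)$ such that every $p\in\Hy^2$ is within $R$ of a point whose image is higher than $f(p)$ by at least one, and of a point whose image is lower by at least one. Otherwise, take counterexamples with $R\to\infty$. Normalize them by isometries of $\Hy^2$ and left translations of Sol, and pass to a pointwise limit on a net. The limit extends to a coarse embedding whose height is bounded on one side.

Given $p_0$, we can therefore choose a sequence $(p_j)_{j\in\Z}$ whose images $(x_j,y_j,t_j)$ are at consecutive distances at most $LR+L$ and satisfy $t_{j+1}\ge t_j+1$. By (G1),
$$d_1(x_j,x_{j-1})\le C\lambda^{t_j}\qquad\text{and}\qquad d_2(y_j,y_{j+1})\le C\lambda^{-t_j}.$$
So $x_j$ has a limit $x$ as $j\to-\infty$, and $y_j$ has a limit $y$ as $j\to+\infty$. Summing the geometric series gives $d_1(x_j,x)\le C\lambda^{t_j}$ and $d_2(y_j,y)\le C\lambda^{-t_j}$.

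By (G2), the sequence $f(p_j)$ is at bounded Hausdorff distance from the vertical line over $(x,y)$. The bound depends only on $L$ and $R$. \done

\section{Metabelian polycyclic groups}

\noindent\textbf{Proof of Corollary C.} The groups listed in the corollary contain quasi-isometrically embedded copies of $\Hy^n$. These are the cosets of $\R\rtimes\R$ when $n=2$, and of $\mathbb{C}\rtimes\R$ when $n=3$.

Conversely, suppose that $\Hy^n$ coarsely embeds in $\Gamma$. Then $\Gamma$ has exponential growth. A finite-index subgroup of $\Gamma$ is a uniform lattice in a simply connected solvable Lie group $S$ of dimension $n+1$ \cite[Chapter IV]{Ra}. We can take $S$ inside the Zariski closure of that subgroup, so that $S$ is metabelian.

Decompose the Lie algebra of $S$ under a Cartan subalgebra. The nonzero weight spaces span an abelian ideal complementary to the Cartan subalgebra. Removing the imaginary parts of the weights changes the action only by a compact group of automorphisms, so it gives a group $G$ isometric to $S$.

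We have $G=E\rtimes A$. Here $E$ is the sum of the weight spaces whose weights have nonzero real part, and $A$ is nilpotent. A generic one-parameter subgroup of the Cartan subgroup splits $E$ as $N_1\times N_2$. Both factors are nontrivial, by exponential growth and unimodularity. So $G$ is Sol-like.

If $n=2$, then $\dim A=1$ for dimension reasons. If $n\ge3$, the same follows from Theorem A. Hence $S=\R^n\rtimes\R$, and $\Gamma$ is virtually $\Z^n\rtimes_M\Z$, where $M$ has no eigenvalue of modulus one. This finishes the case $n=2$.

Let $n\ge3$. By Theorem A, one simple real eigenvalue $u$ of $M$ lies alone on its side of the unit circle, and the group $\R^{n-1}\rtimes\R$ formed from the other eigenvalues is quasi-isometric to $\Hy^n$. Quasi-isometric negatively curved groups of the form $\R^{n-1}\rtimes\R$ have proportional real parts of their eigenvalues \cite{Xi}. So the other eigenvalues of $M$ have a common modulus $r\ne|u|$.

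The remaining arithmetic step is known; compare \cite{MN}. Every nonconstant monic integer factor of the characteristic polynomial of $M$ has constant term $\pm1$. It therefore has roots on both sides of the unit circle, and in particular it vanishes at $u$. So the characteristic polynomial is irreducible.

If $n\ge4$, choose roots $\xi,\eta$ of modulus $r$ with $\eta\notin\{\xi,\bar\xi\}$. Apply to the equation $\xi\bar\xi=\eta\bar\eta$ a Galois automorphism taking $\xi$ to $u$. The right side still has modulus $r^2$, while the left side has modulus $|u|r$ or $u^2$. This is impossible, so $n=3$.

If the two roots of modulus $r$ were real, they would be opposite, and $u$ would equal the trace of $M$. This contradicts irreducibility. So they are not real. \done

\end{document}
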